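# A DIRECT PROOF OF THE EXPANSION FOR EXPECTED POSTERIOR DERIVATIVES

Claude

*Autonomous unpublished manuscript*

Clarke and Yuan gave a two-term expansion for the expected value, under a fixed parameter, of a derivative of the posterior distribution function. Their proof combines Johnson's expansion of the posterior with an Edgeworth expansion for the density of the maximum likelihood estimator.

We give a short proof that uses neither expansion. Bayes' formula is centered at the normalized score, and a single random variable bounds all the Taylor errors. The hypotheses admit discrete data, and the second coefficient is explicit. The expansions for expected posterior moments and quantiles follow from the same estimate.

**1. Introduction.** Let $X^n=(X_1,\dots,X_n)$ be an IID sample from a density $p(\cdot|\theta_0)$, where $\theta_0$ is interior to $\Theta\subset\mathbb R^d$. A prior density $w$ gives a posterior density $w(\theta|X^n)$ with distribution function $W(\theta|X^n)$. We write $P$ and $E$ for probability and expectation under $\theta_0$, and $I$ for the Fisher information there. Fix a multi-index $r$ with $\min_i r_i\ge1$ and put $s=r-(1,\dots,1)$, so that $W^{(r)}(\theta|X^n)=\partial^s w(\theta|X^n)$.

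The main result of Clarke and Yuan's study of Bayesian sample size ([2], Theorem 3.3) is

$$
E\,W^{(r)}(\theta_0|X^n)=A_0n^{|r|/2}+A_1n^{(|r|-1)/2}+o(n^{(|r|-1)/2})+R_n'. \tag{1.1}
$$

Here $A_0$ and $A_1$ are Gaussian integrals, and $R_n'=E[1_{S_n^c}W^{(r)}(\theta_0|X^n)]$ is the contribution of exceptional sets with $P(S_n^c)\to0$.

Their argument has two substantial inputs. Assumption JE is an expansion of $W$ about the maximum likelihood estimator (MLE), adapted from Johnson [9]. Assumption EE is a uniform Edgeworth expansion for the density of the MLE. The first expansion is differentiated, remainder included, and then integrated against the second.

Our proof, in Sections 2 and 3, needs only Taylor's theorem, Hoeffding's inequality, Fourier inversion, the law of large numbers and the central limit theorem. A few moment conditions replace JE and EE. The Appendix, which the proof does not use, checks that JE and EE imply these conditions. It also identifies our coefficients with those of [2], after two slips in the printed formulas are corrected.

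1.1. *An illustration of the method.* Take $s=0$. Let $\phi$ be the $N(0,I^{-1})$ density and let $Z_n$ be the score, normalized to have covariance $I^{-1}$. Bayes' formula can be written exactly as

$$w(\theta_0|X^n)=n^{d/2}\phi(Z_n)/N_n,$$

where $N_n$ is an integral close to $1$.

There are two corrections of relative order $n^{-1/2}$. The one from $N_n$ already carries the factor $n^{-1/2}$, so the central limit theorem suffices to average it. The other comes from $E\phi(Z_n)$. This is the mean of a smooth function of an IID sum, and it can be read off the characteristic function. Derivatives cause no further difficulty, because $N_n$ does not depend on $\theta$ and we can differentiate before approximating.

1.2. *Expansions of posteriors and their expectations.* The leading term for $s=0$ goes back to Clarke and Sun [1]. Posterior expansions suited to integration over the data were developed by Ghosh, Sinha and Joshi [4] and by Weng and Woodroofe [13].

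Our individual tools are classical. Centering at the score comes from Le Cam's theory; see [11], Chapter 10. Higher-order expansions about the true parameter appear in Gusev [6]. Durante, Pozza and Szabo [3] use the same cubic Taylor polynomial as we do, to obtain approximations in probability. Lemma 2.1 is the testing argument of Le Cam and Schwartz [10], with the truncated score used in [11], Lemma 10.3. Lemma 2.2 is an easy case of the expansions for smooth functions in Hipp [7] and Götze and Hipp [5]. Both lemmas are proved below. The contribution here is to show that these elementary steps suffice for (1.1).

Section 2 contains the assumptions and lemmas, and Section 3 proves the theorem. Section 4 treats special cases, including moments and quantiles. Section 5 compares the coefficients with exact calculations.

**2. Theoretical setting.** Let $\ell_j=\ell_j(X)$ be the array of $j$th derivatives of $\log p(X|\theta)$ at $\theta_0$. For such an array $a$, write $a[u^j]$ for its contraction with $j$ copies of $u$.

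ASSUMPTION R.

(i) The prior is a probability density, positive and twice continuously differentiable near $\theta_0$.

(ii) On a fixed ball about $\theta_0$, $\log p(x|\cdot)$ has continuous derivatives of orders one to four, bounded by $G(x)$ with $EG(X)<\infty$. The matrix $I=-E\ell_2$ is positive definite.

(iii) For each $\varepsilon>0$, $\sup_{|\theta-\theta_0|\ge\varepsilon}p(X^n|\theta)/p(X^n|\theta_0)\to0$ in probability.

(iv) For $0\ne\beta\le s$, the derivatives $\partial^\beta$ of $w$ and of $\log p(x|\cdot)$ exist at $\theta_0$ (and nearby if $\beta\neq s$), and $\partial^\beta\log p(X|\theta_0)$ is integrable. We enlarge $G$ to bound these last quantities too.

Parts (i)–(iii) come from the standing conditions of [2], taken at their lowest order $J=1$. In particular, (iii) is the conclusion of Wald's consistency theorem ([12], Theorem 1), whose conditions [2] inherits from [9].

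Part (iv) spells out the requirement that $W^{(r)}$ exist and have an expectation. Its integrability clause is among the conditions of [2] when $|s|\le J+3$. For larger $|s|$, integrability is tacit in [2], and the Appendix shows that it cannot be omitted.

In place of JE and EE we use the following consequence of them.

ASSUMPTION M. We have $E\ell_1=0$, $E\ell_1\ell_1'=I$ and $E(|\ell_1|^3+|\ell_2|^2+|\ell_3|^{5/4})<\infty$.

Set $\xi=I^{-1}\ell_1(X)$ and

$$Z_n=n^{-1/2}\sum_{i=1}^n I^{-1}\ell_1(X_i),\qquad B_n=n^{-1/2}\sum_{i=1}^n(\ell_2(X_i)+I).$$

Then $(Z_n,B_n)$ converges in law to a centered Gaussian pair $(Z,B)$, which we take to be independent of $\xi$. The density of $Z$ is $\phi$.

In the local variable $u=\sqrt n(\theta-\theta_0)$, define $L_n$ and $\rho_n$ by

$$
L_n(u)=\frac{w(\theta)p(X^n|\theta)}{w(\theta_0)p(X^n|\theta_0)}=\exp\{u'IZ_n-\tfrac12u'Iu+\rho_n(u)\},
$$

with $L_n=0$ outside $\Theta$ and $\rho_n=-\infty$ where $L_n=0$. Completing the square shows that the posterior density of $u$ is

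$$
\pi_n(u)=\frac{\phi(u-Z_n)e^{\rho_n(u)}}{N_n},\qquad N_n=\int\phi(v-Z_n)e^{\rho_n(v)}\,dv=\phi(Z_n)\int L_n(v)\,dv. \tag{2.1}
$$

The first lemma disposes of large $u$. The theorem needs only the case $m=0$.

LEMMA 2.1. *If $m\ge0$ and $\int|\theta|^mw(\theta)\,d\theta<\infty$, then with probability $1-O(1/n)$,*

$$
\int_{|u|>\log n}|u|^mL_n(u)\,du\le 1/n. \tag{2.2}
$$

PROOF. Let $Y=\ell_1(X_1)1\{G(X_1)\le M\}$, with $Y=0$ where $p(X_1|\theta_0)=0$. Expanding the likelihood ratio on $\{G\le M\}$ gives

$$E_\theta Y-EY=E[Y\ell_1'](\theta-\theta_0)+O(|\theta-\theta_0|^2).$$

Fix $M$ so large that $E[Y\ell_1']$ is invertible. Then $|E_\theta Y-EY|$ is at least a positive multiple of $|\theta-\theta_0|$ on some ball of radius $\varepsilon$.

By R(iii), there is a $k$ for which the event

$$D=\Big\{p(X^k|\theta_0)>4\sup_{|\theta-\theta_0|\ge\varepsilon}p(X^k|\theta)\Big\}$$

has $P(D)\ge3/4$. Outside the ball, $P_\theta(D)\le1/4$. So the bounded statistic $V=(Y,1_D)$ satisfies

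$$|E_\theta V-EV|\ge2a\min(|\theta-\theta_0|,1)$$

for all $\theta$ and some $a>0$.

Average $V$ over $\lfloor n/k\rfloor$ disjoint blocks, and let $D_n$ be the event that the average is within $an^{-1/2}\log n$ of $EV$. Hoeffding's inequality [8] says that an average of $N$ independent variables in $[-b,b]$ differs from its mean by $t$ or more with probability at most $2e^{-Nt^2/(2b^2)}$. Applied to each coordinate, it bounds $P(D_n^c)$ by $Ce^{-a'\log^2n}$ for some $a'>0$. It gives the same bound for $P_\theta(D_n)$ whenever $|\theta-\theta_0|>n^{-1/2}\log n$. By Fubini's theorem,

$$
E\Big[1_{D_n}\int_{|u|>\log n}|u|^mL_n(u)\,du\Big]\le Cn^{(d+m)/2}e^{-a'\log^2n}\int|\theta-\theta_0|^m\frac{w(\theta)}{w(\theta_0)}\,d\theta=O(n^{-2}).
$$

Markov's inequality finishes the proof. □

LEMMA 2.2. *For every Schwartz function $h$,*

$$
\sqrt n\,\{Eh(Z_n)-Eh(Z)\}\to\tfrac16E(\xi\cdot\nabla)^3h(Z). \tag{2.3}
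$$

*Also, $P(|Z_n|>\frac12\log n)=o(n^{-1/2})$.*

PROOF. Let $\chi$ and $\chi_0$ be the characteristic functions of $\xi$ and $Z$. The first two moments agree and the third moments are finite. Hence $\chi(t)-\chi_0(t)$ is bounded by $C|t|^3$, and it equals $\frac16E(it\cdot\xi)^3+o(|t|^3)$ as $t\to0$. It follows that

$$\sqrt n\,\{\chi(t/\sqrt n)^n-\chi_0(t/\sqrt n)^n\}\to\tfrac16E(it\cdot\xi)^3\chi_0(t).$$

The left side is bounded by $C|t|^3$, because $|x^n-y^n|\le n|x-y|$ on the unit disk. Writing $h(z)=\int e^{it\cdot z}\hat h(t)\,dt$, we obtain (2.3) by dominated convergence.

The same bound gives $|Eh(Z_n/R)-Eh(Z/R)|\le C_hR^{-3}n^{-1/2}$ for all $R>0$. Choose a smooth $h$ between the indicators of the balls of radii $1/2$ and $1$. Then

$$P(|Z_n|>R)\le P(|Z|>R/2)+C_hR^{-3}n^{-1/2}.$$

Take $R=\frac12\log n$. □

**3. Asymptotics for expected derivatives.** Put $g=\nabla\log w(\theta_0)$ and $c=E\ell_3$, and let

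$$q_n(u)=g\cdot u+\tfrac12B_n[u^2]+\tfrac16c[u^3],\qquad \bar q_n=\int q_n(v)\phi(v-Z_n)\,dv.$$

Define $q$ and $\bar q$ in the same way from $(Z,B)$. Let $f_0=\phi*\phi$ be the $N(0,2I^{-1})$ density, and set

$$
f_1(u)=-\tfrac16E(\xi\cdot\nabla)^3f_0(u)+E[\phi(u-Z)\{q(u)-\bar q\}]. \tag{3.1}
$$

THEOREM 3.1. *Under Assumptions R and M, there are events $S_n$ with $P(S_n^c)=o(n^{-1/2})$ such that*

$$
E[1_{S_n}W^{(r)}(\theta_0|X^n)]=n^{|r|/2}\,\partial^sf_0(0)+n^{(|r|-1)/2}\,\partial^sf_1(0)+o(n^{(|r|-1)/2}).
$$

*That is, (1.1) holds with $A_0=\partial^sf_0(0)$ and $A_1=\partial^sf_1(0)$.*

PROOF. Let $\bar G$ and $\bar\ell_3$ denote sample averages. Every error will be measured by

$$\delta_n=\frac{1+|B_n|^2+\bar G}{n}+\frac{|\bar\ell_3-c|}{\sqrt n}.$$

Since $\bar\ell_3\to c$ in $L^1$, we have $E\delta_n=o(n^{-1/2})$. Let $S_n$ be the event that

$$\delta_n\le(\log n)^{-7},\qquad |Z_n|\le\tfrac12\log n,\qquad\text{and (2.2) holds.}$$

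Apply Markov's inequality to the first term of $\delta_n$ and to the $5/4$ power of the second. This shows that the first condition fails with probability $O(n^{-5/8}\log^9n)$. With the two lemmas, we get $P(S_n^c)=o(n^{-1/2})$.

Until we take expectations, we work on $S_n$ with $n$ large. All implied constants are nonrandom.

*The numerator of (2.1).* The coefficients of $n^{-1/2}q_n$ are $O(\delta_n^{1/2})$. For $|u|\le\log n$ and $\beta\le s$,

$$\rho_n(u)=n^{-1/2}q_n(u)+O(\delta_n(1+|u|)^4),\qquad \partial^\beta\rho_n(0)=n^{-1/2}\partial^\beta q_n(0)+O(\delta_n).$$

The first relation is Taylor's theorem. For the second, differentiate the definition of $\rho_n$. The prior leaves an error $O(1/n)$. The likelihood leaves no error if $|\beta|\le2$, an entry of $n^{-1/2}(\bar\ell_3-c)$ if $|\beta|=3$, and at most $n^{1-|\beta|/2}\bar G$ if $|\beta|\ge4$.

In particular, $\rho_n\to0$ uniformly on $|u|\le\log n$, and any product of two or more of the derivatives $\partial^\beta\rho_n(0)$ is $O(\delta_n)$. Since $\rho_n(0)=0$, exponentiating gives

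$$
\begin{aligned}
e^{\rho_n(u)}&=1+n^{-1/2}q_n(u)+O(\delta_n(1+|u|)^6),\\
(\partial^\beta e^{\rho_n})(0)&=\partial^\beta(1+n^{-1/2}q_n)(0)+O(\delta_n).
\end{aligned}\tag{3.2}
$$

*The denominator.* Integrate the first line of (3.2) against $\phi(u-Z_n)$ over $|u|\le\log n$. The complementary region contributes $O(1/n)$ to $N_n$, by (2.2). It also contributes $O(1/n)$ to the integral of $\phi(u-Z_n)(1+n^{-1/2}q_n(u))$, because $|u-Z_n|\ge|u|/2$ there. Thus

$$N_n=1+n^{-1/2}\bar q_n+O(\delta_n(1+|Z_n|)^6).$$

Now $\bar q_n^2/n=O(\delta_n(1+|Z_n|)^6)$, and this bound tends to zero uniformly on $S_n$. Therefore

$$
N_n^{-1}=1-n^{-1/2}\bar q_n+O(\delta_n(1+|Z_n|)^6). \tag{3.3}
$$

*The quotient.* Apply Leibniz's rule to (2.1) and insert (3.2) and (3.3). Every term contains a derivative of $\phi$ at $-Z_n$, which absorbs all powers of $|Z_n|$. Hence

$$
\partial^s\pi_n(0)=(\partial^s\phi)(-Z_n)+n^{-1/2}Y_n+O(\delta_n), \tag{3.4}
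$$

where

$$Y_n=\partial_u^s[\phi(u-Z_n)\{q_n(u)-\bar q_n\}]\big|_{u=0}.$$

*The expectation.* Integrate (3.4) over $S_n$. The last term contributes $o(n^{-1/2})$. The first term is bounded, so removing the restriction to $S_n$ changes its expectation by $o(n^{-1/2})$. Lemma 2.2, with $h(z)=(\partial^s\phi)(-z)$, shows that it contributes

$$\partial^sf_0(0)-\tfrac16n^{-1/2}E(\xi\cdot\nabla)^3\partial^sf_0(0)+o(n^{-1/2}).$$

Finally, $Y_n$ is a fixed continuous function of $(Z_n,B_n)$ with $|Y_n|\le C(1+|B_n|)$. It converges in law and is bounded in $L^2$, so

$$E[1_{S_n}Y_n]\to\partial_u^sE[\phi(u-Z)\{q(u)-\bar q\}]\big|_{u=0}.$$

Since $W^{(r)}(\theta_0|X^n)=n^{|r|/2}\partial^s\pi_n(0)$, the theorem follows. □

REMARK. The proof also applies to any smaller events whose complements have probability $o(n^{-1/2})$. Some rate is needed, although [2] records only $P(S_n^c)\to0$. For $s=0$, deleting from $S_n$ a set of probability $n^{-1/4}$ on which $|Z_n|\le1$ changes the expectation by order $n^{d/2-1/4}$. So (1.1) must be read as a statement about suitably chosen sets.

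**4. Special cases.** We keep Assumptions R and M throughout this section.

EXAMPLE 1. The function $f_0$ is even. The function $f_1$ is odd, as one sees by changing the signs of $u$, $Z$ and $B$ in (3.1). So $A_1=0$ when $|s|$ is even, and $A_0=0$ when $|s|$ is odd. In every dimension, then,

$$E[1_{S_n}w(\theta_0|X^n)]=\frac{n^{d/2}|I|^{1/2}}{(4\pi)^{d/2}}\{1+o(n^{-1/2})\},$$

where $|I|$ is the determinant. The vanishing of $A_1$ for the density was checked in [2] when $d=1$.

EXAMPLE 2. Let $d=1$, $b=E\ell_1\ell_2$ and $\kappa=E\ell_1^3$. Then $E(B|Z)=bZ$. Also, $\phi(z)\phi(u-z)/f_0(u)$ is the $N(u/2,1/(2I))$ density in $z$. Using its first three moments in (3.1) gives

$$\frac{f_1(u)}{f_0(u)}=\Big(\frac g2-\frac{3c+5b+\kappa}{8I}\Big)u+\frac{7c+9b+\kappa}{48}u^3.$$

When differentiation under the integral sign is allowed, $\kappa+3b+c=0$, and the derivative of the Fisher information is $\dot I=-b-c$. In that case,

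$$
\frac{f_1(u)}{f_0(u)}=\Big(\frac g2+\frac{\dot I}{4I}\Big)u-\frac{\dot I}{8}u^3. \tag{4.1}
$$

EXAMPLE 3. Let $d=1$, and suppose the prior has a finite moment of integer order $m\ge0$. Use this $m$ in (2.2) when defining $S_n$.

By (3.2) and (3.3), $\pi_n(u)/\phi(u-Z_n)\to1$ uniformly on $S_n$ for $|u|\le\log n$. For larger $|u|$ we have $\pi_n\le CL_n$ and $|u|/2\le|u-Z_n|\le2|u|$. Hence, uniformly on $S_n$,

$$\int(1+|v|^m)\,|\pi_n(Z_n+v)-\phi(v)|\,dv\to0.$$

So the posterior quantiles of $u-Z_n$, and its moments up to order $m$, converge uniformly on $S_n$ to those of $\phi$. For $m\ge1$, with $\bar\theta_n$ the posterior mean and $\sigma_m$ the $m$th standard normal moment, this gives

$$E\Big[1_{S_n}\int(\theta-\bar\theta_n)^mw(\theta|X^n)\,d\theta\Big]=\sigma_m(nI)^{-m/2}+o(n^{-m/2}).$$

For quantiles, $m=0$ suffices. Since $E[1_{S_n}Z_n]\to0$ and $P(S_n^c)=o(n^{-1/2})$, we get, for $0<\alpha<1$,

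$$E[1_{S_n}W^{-1}(\alpha|X^n)]=\theta_0+(nI)^{-1/2}\Phi^{-1}(\alpha)+o(n^{-1/2}),$$

where $\Phi$ is the standard normal distribution function.

These are the expansions in Theorems 3.1 and 3.2 of [2], from which its variance and length criteria for sample size are obtained. For odd $m$, the coefficient printed there is the absolute normal moment. It should be zero, as the case $m=1$ shows.

**5. Comparisons with exact results.** For $N(\theta,1)$ data and a $N(\mu,\tau^2)$ prior, $g=(\mu-\theta_0)/\tau^2$. The density $E\pi_n(u)$ is exactly normal, with mean $g\sqrt n/(n+\tau^{-2})$ and variance $2+O(1/n)$. Its first correction is $guf_0(u)/2$, as in (4.1).

For a case with $\dot I\ne0$, take $p(x|\theta)=\theta e^{-\theta x}$, $\theta_0=1$ and $w(\theta)=\theta^{a-1}$. This prior is improper, so the calculation serves only as a check on the coefficients. We have

$$E\,w(\theta|X^n)=\frac{\Gamma(2n+a)}{\Gamma(n+a)\Gamma(n)}\frac{\theta^{n+a-1}}{(1+\theta)^{2n+a}}.$$

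At $\theta=1+u/\sqrt n$, its logarithm is a constant plus

$$-u^2/4+n^{-1/2}\{(a/2-1)u+u^3/4\}+O(1/n).$$

This agrees with (4.1), since $g=a-1$, $I=1$ and $\dot I=-2$.

**6. Final remarks.** The proof never uses the MLE, and it does not require any statistic to have a Lebesgue density. It therefore covers the binomial and Poisson models, for which Assumption EE cannot hold. As in [2], no bound on $R_n'$ is asserted.

## APPENDIX

Here we verify that Theorem 3.1 contains Theorem 3.3 of [2]. Let $T_n=\sqrt n(\hat\theta_n-\theta_0)$, where $\hat\theta_n$ is the MLE, and let $\phi_d$ be the standard normal density.

Assumption EE, for any order $K\ge1$, implies that $T_n$ has density

$$
\phi(t)\{1+n^{-1/2}\tilde P(t)\}+o(n^{-1/2}) \tag{A.1}
$$

uniformly on compact sets. Here $\tilde P(t)=P_1(I^{1/2}t)$, where $P_1$ is the first Edgeworth polynomial, so $\int\phi\tilde P=0$.

Assumption JE is used in [2] with a first Johnson polynomial that converges to a nonrandom polynomial $\gamma_1$, and $A_1$ is defined through this limit. Put $\Psi(v)=\partial_1\cdots\partial_d[(\phi_d\gamma_1)(I^{1/2}v)]$. For any order $J\ge1$, JE then implies

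$$
\sqrt n\int_R\{\pi_n(T_n+v)-\phi(v)\}\,dv\to\int_R\Psi(v)\,dv \tag{A.2}
$$

in probability, uniformly over rectangles $R$.

The polynomials $H_s$ and $\eta_1^{(r)}$ of [2] satisfy $\partial^s\phi=H_s\phi$ and $\partial^s\Psi=|I|^{-1/2}\eta_1^{(r)}\phi$. With $V=Z/\sqrt2$, the coefficients of [2] are

$$
A_0=\frac{|I|^{1/2}}{(4\pi)^{d/2}}EH_s(V),\qquad A_1=\frac{E[|I|^{1/2}H_s(V)\tilde P(-V)+\eta_1^{(r)}(V)]}{(4\pi)^{d/2}}. \tag{A.3}
$$

Two slips are corrected in (A.3). First, the normal moments must be those of $N(0,I^{-1})$, given how $H_s$ is defined. Second, the Edgeworth polynomial must be evaluated at $-V$, since the variable of integration represents $\sqrt n(\theta_0-\hat\theta_n)=-T_n$.

Since $\phi^2$ is $|I|^{1/2}(4\pi)^{-d/2}$ times the density of $V$, (A.3) says that

$$A_0=\partial^sf_0(0),\qquad A_1=\partial^s[\phi*(\phi\tilde P+\Psi)](0).$$

The following result therefore completes the comparison.

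PROPOSITION A.1. *Assumption R, (A.1) and (A.2) imply Assumption M and the identity $f_1=\phi*(\phi\tilde P+\Psi)$.*

PROOF. We use the standard converse of the central limit theorem: if $Y_i$ are IID and $n^{-1/2}\sum Y_i$ is tight, then $EY_1=0$ and $EY_1^2<\infty$. Indeed, tightness gives a $t>0$ with $|Ee^{itY_1/\sqrt n}|^{2n}\ge1/2$ for all $n$. So $nE[1-\cos(t(Y_1-Y_2)/\sqrt n)]\le\log2$. Fatou's lemma gives a finite variance, and the law of large numbers gives mean zero.

*The score.* By (A.1), $T_n$ converges in law to $N(0,I^{-1})$. The likelihood equation gives $Z_n=T_n+o_p(1)$. Hence $E\ell_1=0$ and $E\ell_1\ell_1'=I$.

*The Hessian.* Taylor's theorem at the MLE gives, uniformly on the unit cube,

$$\pi_n(T_n+v)=\phi(v)\exp\{Q_n(v)+O_p(n^{-1/2})\},\qquad Q_n(v)=a_n+\tfrac12n^{-1/2}B_n[v^2],$$

for a random constant $a_n$. The law of large numbers gives $n^{-1/2}B_n\to0$, and then (A.2) gives $a_n\to0$ in probability.

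On quadratic polynomials, $\|Q\|=\sup_R|\int_R\phi Q|$, with $R$ ranging over rectangles in the cube, is a norm. It is therefore equivalent to the supremum norm on the cube. By (A.2),

$$\|Q_n\|=O_p(\|Q_n\|^2)+O_p(n^{-1/2}),$$

so $\|Q_n\|=O_p(n^{-1/2})$. Thus $B_n$ is tight and $E|\ell_2|^2<\infty$.

*The remaining moments.* Fix a unit vector $e$ and a large $\lambda$. A likelihood ratio has mean at most one. By Markov's inequality, outside an event of probability $O(\lambda^{-4})$,

$$|\ell_2|\le\lambda^2,\qquad G\le\lambda^4,\qquad \frac{p(X|\theta_0+je/\lambda)}{p(X|\theta_0)}\le\lambda^4\quad(j=\pm1,\pm2).$$

Take logarithms and apply Taylor's theorem with both signs of $j$. This gives

$$\Big|\frac{j\,\ell_1[e]}{\lambda}+\frac{j^3\ell_3[e^3]}{6\lambda^3}\Big|\le C\log\lambda\qquad(j=1,2).$$

Hence $|\ell_1[e]|\le C\lambda\log\lambda$ and $|\ell_3[e^3]|\le C\lambda^3\log\lambda$ outside that event. Finitely many directions determine these symmetric arrays. So $\ell_1$ has all moments of order below $4$, and $\ell_3$ has all moments of order below $4/3$. Assumption M follows.

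*The coefficient.* We may now use Section 3. Put

$$\tau_n=I^{-1}(B_nT_n+\tfrac12c[T_n^2]),\qquad \tau=I^{-1}(BZ+\tfrac12c[Z^2]).$$

On $S_n\cap\{|T_n|\le\log n\}$, the likelihood equation gives

$$
T_n-Z_n=n^{-1/2}\tau_n+O(\delta_n(1+|T_n|)^3), \tag{A.4}
$$

which tends to zero uniformly.

Let $h\ge0$ be smooth with compact support. On the same event,

$$h(T_n)-h(Z_n)=n^{-1/2}\tau_n\cdot\nabla h(T_n)+O(\delta_n).$$

On $\{|T_n|>\log n\}$, the left side is nonpositive for large $n$. Since $\tau_n\cdot\nabla h(T_n)$ is bounded in $L^2$, (A.1) and Lemma 2.2 give

$$
\int h\phi\tilde P\le E[\tfrac16(\xi\cdot\nabla)^3h(Z)+\tau\cdot\nabla h(Z)]. \tag{A.5}
$$

Integration by parts writes the right side as $\int h\phi P^*$, where $P^*$ is a polynomial with $\int\phi P^*=0$. Thus $\tilde P\le P^*$. Both have mean zero under $\phi$, so they coincide, and (A.5) is an equality for every Schwartz function $h$.

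Next, insert (3.2), (3.3) and (A.4) into the left side of (A.2). Comparing limits in law over rational rectangles shows that, almost surely,

$$\Psi(v)=\tau\cdot\nabla\phi(v)+\phi(v)\{q(Z+v)-\bar q\}\qquad\text{for all }v.$$

Put $v=u-Z$ and take expectations. Add the equality (A.5) with $h=\phi(u-\cdot)$. The two terms containing $\tau$ cancel, leaving $\phi*(\phi\tilde P+\Psi)=f_1$. □

REMARK. To see why R(iv) includes integrability, let $\theta_0=0$, take a normal prior, and observe $X=(Y,U,\zeta)$. Here $Y\sim N(\theta,1)$ is independent of $(U,\zeta)$, and $U\ge1$ has a fixed law with $EU=\infty$. Given $U$, let $\zeta=\pm1$ with probabilities $\frac12\{1\pm U^{-4}h(U\theta)\}$. The function $h$ is smooth, compactly supported, small in $C^2$, and a nonzero multiple of $t^5$ near zero.

The log likelihood is that of the normal model plus a term independent of the $Y_i$. In the variable $u$, this term has $j$th derivative $O(|u|^{4-j}/n)$ for $0\le j\le4$, and its second derivative is uniformly small. So R(i)–(iii) hold, and JE and EE hold at $\theta_0$ with $J=K=1$ and the polynomials of the normal model. However, $\partial^5\log p(X|0)$ is a nonzero multiple of $\zeta U$. Hence $W^{(6)}(0|X^n)$ exists but has no expectation.
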